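# Delayed mean-field dynamics of a driven Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rapidly varying interaction drives pairs of atoms out of a Bose-Einstein condensate. We consider a gas in an isotropic harmonic trap, in the Gross-Pitaevskii limit, with a repulsive pair potential of arbitrary strength and arbitrary time dependence. We prove from the many-body Schrödinger equation that the first-order cumulant equations give the correct mean field and non-condensed fraction, even when the depletion is macroscopic. Their memory survives the limit: the ejected pairs refocus every half period, and the condensate obeys a Gross-Pitaevskii equation with time delays. The result holds as long as that equation has a regular solution. For a weak periodic drive the loss follows the law of a diffraction grating, and a suitable choice of frequency returns the lost atoms to the condensate.

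Three decades of work on atomic condensates have made the interatomic force a quantity that can be changed in real time. Modulating it ejects pairs of fast atoms [1]. At the two-body level this loss is described by a complex Floquet scattering length [2].

A many-body description of such processes was reviewed by Góral, Köhler, Gasenzer and Burnett [3], following Köhler and Burnett [4]. Their first-order truncation of the cumulant hierarchy conserves the number of atoms and leads to a non-Markovian equation for the mean field, whose Markov approximation is the Gross-Pitaevskii equation. Neither step comes with an error bound.

The Gross-Pitaevskii equation itself has since been derived rigorously [5,6], and the fluctuations around it are known in detail [7]. These theorems concern static pair potentials, rest on energy estimates, and yield complete condensation. Coupled equations for a mean field and a pair function have been justified for softer interactions [8] and analysed as differential equations in the Gross-Pitaevskii scaling [9]. The reversal of pair production by a change of the driving protocol has been studied in Bogoliubov-type approximations [10], as has the revival of a soliton's breathing mode by emitted atoms that a trap sends back [11].

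In this paper we bound the error of the first-order approach for arbitrarily driven repulsive interactions and identify its limit, a nonlinear Schrödinger equation with delay. We know of no earlier derivation of this equation. We first state the result, then prove it, and then apply it to a periodic modulation, where the Markov approximation fails at leading order.

In units with $\hbar=2m=1$, the Hamiltonian in three dimensions is

$$H=\int a_x^\dagger h\,a_x\,dx+\frac12\iint V_N(x-y,t)\,a_x^\dagger a_y^\dagger a_ya_x\,dx\,dy,\qquad h=-\Delta+x^2,\quad V_N(r,t)=N^2V(Nr,t).\tag{1}$$

For each $t$, the potential $V(\cdot,t)$ is smooth, radial, nonincreasing and supported in the unit ball. It may depend on $N$ and need only be measurable in $t$. We assume that $V$ and each of its spatial derivatives are bounded uniformly in $t$ and $N$. The initial state is coherent, with mean field $\sqrt N\varphi_0$ and $\|\varphi_0\|=1$. The exact cumulants of interest are

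$$\Psi_{\rm ex}(x)=\langle a_x\rangle_t,\qquad \Gamma_{\rm ex}(x,y)=\langle a_y^\dagger a_x\rangle_t-\overline{\Psi_{\rm ex}(y)}\,\Psi_{\rm ex}(x).$$

The first-order approach [3,4] approximates them by $\Psi=\sqrt N\varphi_N$ and $\Phi\Phi^\dagger$, where $\varphi_N(0)=\varphi_0$, $\Phi(0)=0$ and

$$i\partial_t\varphi_N=h\varphi_N+\int S(x,y)\overline{\varphi_N(y)}\,dy,\qquad i\partial_t\Phi=(h_x+h_y)\Phi+S,\qquad S=V_N(x-y)\,[\Psi(x)\Psi(y)+\Phi(x,y)].\tag{2}$$

These equations conserve $N\|\varphi_N\|^2+\|\Phi\|_2^2=N$.

With $R=(x+y)/2$ and $r=x-y$, the operator $h_x+h_y$ is the sum of $h_{\rm cm}=-\frac12\Delta_R+2R^2$ and $h_{\rm rel}=-2\Delta_r+\frac12r^2$. After the half period $t_*=\pi/2$, the propagators of $h$, $h_{\rm cm}$ and $h_{\rm rel}$ each equal $i\mathcal P$, where $\mathcal P$ is parity. Let $U(t,s)$ be the propagator of $h_{\rm rel}+V_N$, regarded as a unitary operator in the variable $\rho=Nr$. The retarded part of the transition matrix is $\mathcal T(t,s)=-iN^2V(t)U(t,s)V(s)$. Writing $S=N^3F(\rho,R,t)$ and eliminating $\Phi$ gives

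$$F(t)=V(t)\varphi_N^{(2)}(t)+\int_0^t\mathcal T(t,s)\,e^{-i(t-s)h_{\rm cm}}\varphi_N^{(2)}(s)\,ds,\qquad \varphi_N^{(2)}=\varphi_N\big(R+\tfrac{\rho}{2N}\big)\varphi_N\big(R-\tfrac{\rho}{2N}\big).\tag{3}$$

Unlike the spatially local equation of [3], Eq. (3) retains the motion of the pair's centre of mass. Divide the past into the windows $W_j(t)=\{s\in[0,t]:|t-s-jt_*|<t_*/2\}$ and define the two-body quantities

$$g_j^N(t)=\delta_{j0}\int V(\rho,t)\,d\rho-i^{\,j+1}N^2\int_{W_j(t)}\langle V(t),U(t,s)V(s)\rangle\,ds .\tag{4}$$

We shall see that they are bounded uniformly in $N$. The limiting equation is

$$i\partial_t\varphi(x,t)=h\varphi(x,t)+\overline{\varphi(x,t)}\sum_{0\le j\le t/t_*}g_j(t)\,\varphi\big((-1)^jx,\,t-jt_*\big)^2,\qquad\varphi(0)=\varphi_0 .\tag{5}$$

Here the $g_j$ are bounded functions, and we measure their distance from (4) by

$$\delta_N=\max_j\sup_{jt_*\le t\le T}\Big|\int_{jt_*}^t(g_j^N-g_j)\,ds\Big|.\tag{6}$$

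One may take $g_j=g_j^N$, so that $\delta_N=0$. One may also take weak-$*$ limits, which always exist along subsequences, and then $\delta_N\to0$. Let $\Sigma^s$ denote the domain of $h^{s/2}$. It is an algebra for $s\ge2$, so for $\varphi_0\in\Sigma^8$ Eq. (5) has a unique solution until its $\Sigma^8$ norm blows up.

**Theorem.** *Let $\varphi\in C([0,T];\Sigma^8)$ solve (5). If $\delta_N+1/N$ is sufficiently small, then (2) has a solution on $[0,T]$, and throughout this interval*

$$\big\|N^{-1/2}\Psi_{\rm ex}-\varphi\big\|\le C(\delta_N+N^{-1/400}),\qquad \frac1N\,{\rm Tr}\,\big|\Gamma_{\rm ex}-\Phi\Phi^\dagger\big|\le CN^{-1/400},\qquad\|\Phi\Phi^\dagger\|\le C.\tag{7}$$

*The constants depend only on $T$, the bounds on $V$ and $g_j$, and $\sup_t\|\varphi\|_{\Sigma^8}$.*

In particular the condensate fraction $n_c(t)$, defined as the largest eigenvalue of the exact one-body density matrix divided by $N$, equals $\|\varphi(t)\|^2+O(\delta_N+N^{-1/400})$.

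In the proof, $\|\cdot\|$ is a Hilbert space or operator norm, and $\|\cdot\|_2$ applied to a kernel is its Hilbert-Schmidt norm. Constants hidden in $\lesssim$ are independent of $N$, and exponents called $C$ are absolute. Let $\langle x\rangle=(1+x^2)^{1/2}$, let $\chi$ be a smooth cutoff equal to one on the unit ball, and put

$$\omega(x)=\langle x\rangle^{-2},\qquad w(x)=N\omega(Nx),\qquad d(t)={\rm dist}(t,t_*\mathbb Z),\qquad\kappa(t)=N^2\langle N^2d(t)\rangle^{-3/2}.$$

Then $V_N^{1/2}\lesssim w$, $\|w\|_3\lesssim1$ and $\|w\|_2^2\lesssim1/N$. On bounded intervals, $\int\kappa\lesssim1$ and $\kappa*\kappa\lesssim\kappa$.

We use three known properties of the oscillator on bounded time intervals. Mehler's formula bounds the kernel of $e^{-ith}$ by $Cd(t)^{-3/2}$. The Strichartz estimate [12] and the local smoothing estimate [13] read

$$\|e^{-ith}k\|_{L^2_tL^6_x}\lesssim\|k\|,\qquad\|\omega h^{1/4}e^{-ith}k\|_{L^2_tL^2_x}\lesssim\|k\|.$$

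All three apply to functions with values in a Hilbert space, and to $h_{\rm rel}$.

The first step is to find a substitute for energy conservation. Let $H_n(t)$ be the $n$-particle Hamiltonian of (1). We impose no symmetry and allow any of the pair potentials to be switched off. Put $X_{ij}=N(x_i-x_j)$, $\Pi_{ij}=-i(\nabla_i-\nabla_j)/2N$ and $w_{ij}=w(x_i-x_j)$. We claim that every solution of $i\partial_t\psi=H_n\psi+\sum_{i<j}w_{ij}f_{ij}+f$ on a subinterval of $[0,T]$ satisfies

$$\sum_{i<j}\int\Big(\|w_{ij}\psi\|^2+N^2\|\langle\Pi_{ij}\rangle^{1/2}\chi(X_{ij})\psi\|^2\Big)dt\lesssim n^C\Big(\sup_t\|\psi\|^2+\sum_{i<j}\int\|f_{ij}\|^2dt+\int\|f\|\,\|\psi\|\,dt\Big).\tag{8}$$

The argument uses the positive commutator of Lavine [14], modified so that the observable is bounded.

It suffices to treat the interval $[0,\pi/8]$. The lens transform [15],

$$\psi(t,x)=(\cos2t)^{-3n/2}e^{-ix^2\tan(2t)/2}\,\tilde\psi\big(\tfrac12\tan2t,\;x/\cos2t\big),$$

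removes the trap. It keeps the potentials repulsive and dilates the potentials, weights and cutoffs only by bounded factors. After rescaling lengths by $N$ and time by $N^2$, we may therefore take $N=1$ and no trap, on a time interval of arbitrary length.

Let $\vartheta(X)=\langle X\rangle-c\langle X\rangle^{1/2}$ with $c>0$ small. Its Hessian is $\gtrsim\langle X\rangle^{-3/2}$, and $-\Delta^2\vartheta\gtrsim\langle X\rangle^{-7/2}$. Indeed, the first term is strictly convex with $-\Delta^2\langle X\rangle=15\langle X\rangle^{-7}$, and the second supplies the stated behaviour at infinity. Let $\mathsf R(q)$ be smooth, positive and radial, equal to $1$ for $|q|\le1$ and to $|q|^{-1/2}$ for $|q|\ge2$. For $\Lambda\ge1$ set $q_{ij}=\Pi_{ij}/\Lambda$ and

$$A=\sum_{i<j}\mathsf R(q_{ij})\big[\nabla\vartheta(X_{ij})\cdot\Pi_{ij}+\Pi_{ij}\cdot\nabla\vartheta(X_{ij})\big]\mathsf R(q_{ij}).$$

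This operator has norm $O(n^2\Lambda)$, also after conjugation by any $\langle X_{ij}\rangle^2$. Since $\mathsf R$ commutes with the kinetic energy,

$$\langle\psi,i[-\Delta,A]\psi\rangle\gtrsim\sum_{i<j}Q_{ij},\qquad Q_{ij}=\|\langle X_{ij}\rangle^{-3/4}\Pi_{ij}\mathsf R(q_{ij})\psi\|^2+\|\langle X_{ij}\rangle^{-7/4}\mathsf R(q_{ij})\psi\|^2.\tag{9}$$

Fourier multipliers that are bounded together with their derivatives act boundedly on polynomially weighted $L^2$ spaces. The identity $\langle\Pi\rangle^{1/2}=\langle\Pi\rangle^{-3/2}\mathsf R^{-1}(1+\Pi\cdot\Pi)\mathsf R$ thus shows that $Q_{ij}$ controls the integrand on the left of (8), uniformly in $\Lambda$. Moreover, a multiplier $\mu(q)$ of this kind that vanishes at $q_{ij}=0$ factors through $q_{ij}\mathsf R(q_{ij})$, so

$$\|\langle X_{ij}\rangle^{-1}\mu(q)\psi\|\lesssim\Lambda^{-1}Q_{ij}^{1/2}.\tag{10}$$

We compute $i[V(X_{12}),A]$ with the semiclassical calculus [16] in the parameter $1/\Lambda$. Each term involves at most three particles, so its constants do not depend on $n$. Write the Jacobian matrix of $q\,\mathsf R(q)^2$ as $1+\mathsf M(q)$, where $\mathsf M$ vanishes for $|q|\le1$. Abbreviate $\mathsf f=-\nabla V(X_{12})$ and $e_{ij}=\nabla\vartheta(X_{ij})$.

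The identity matrix contributes the function $2\mathsf f\cdot e_{12}+\sum_{l>2}\mathsf f\cdot(e_{1l}-e_{2l})$. This is nonnegative, because $\mathsf f$ is a nonnegative multiple of $X_{12}=X_{1l}-X_{2l}$ and $\vartheta$ is convex. The rest of the principal symbol is

$$2\mathsf f\cdot\mathsf M(q_{12})e_{12}+\sum_{l>2}\Big\{\mathsf f\cdot\mathsf M(q_{1l})(e_{1l}-e_{2l})+\mathsf f\cdot[\mathsf M(q_{1l})-\mathsf M(q_{2l})]e_{2l}\Big\}.\tag{11}$$

We quantize it with the multipliers on the right. Every remainder of the calculus has the form $\Lambda^{-1}\langle X_{12}\rangle^{-2}O(1)\langle X_{12}\rangle^{-2}$. On the support of $\mathsf f$ we have $|e_{1l}-e_{2l}|\lesssim\langle X_{1l}\rangle^{-1}$. Also $q_{1l}-q_{2l}=q_{12}$. Hence (10) applies to every term of (11), and the total error over all pairs is at most $Cn\Lambda^{-1}\sum Q_{ij}$.

For $\Lambda$ a large multiple of $n$, this error is absorbed by (9). Integrating $\frac{d}{dt}\langle\psi,A\psi\rangle$ and applying the Cauchy-Schwarz inequality to the sources proves (8), first for smooth data and sources and then by approximation.

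The second step shows that the two-body memory is concentrated at multiples of the half period:

$$\|\chi U(t,s)\chi\|\lesssim N^{-2}\kappa(t-s).\tag{12}$$

For $V=0$ this follows from Mehler's formula. Let $\mathcal K$ be the Volterra operator with kernel $-iN^2\chi U(t,s)\chi$, and let $\mathcal K_0$ be its counterpart for $V=0$. Duhamel's formula gives $(1-\mathcal K_0V)^{-1}=1+\mathcal KV$. The operator $\mathcal K$ is uniformly bounded on $L^2_tL^2_\rho$. This follows from (8) with $n=2$, since a solution with zero initial data and $f=0$ obeys $\sup\|\psi\|^2\le2\|w_{12}\psi\|_{L^2_t}\|f_{12}\|_{L^2_t}$.

We now use the operator-valued form of Jaffard's lemma [17]: if a matrix with operator entries of norm $O(\langle j-l\rangle^{-s})$, $s>1$, is invertible on $\ell^2(\mathbb Z;\mathfrak h)$ for a Hilbert space $\mathfrak h$, then the entries of its inverse have the same decay. Taking direct sums shows that the conclusion is uniform over families with uniform bounds on the entries and on the inverse.

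Divide time into cells of length $N^{-2}$. Call an operator admissible if its block between the cells at $t$ and $s$ has norm $\lesssim N^{-2}\kappa(t-s)$. Products of admissible operators are admissible, and $1-\mathcal K_0V$ is admissible. On an interval of length at most $\pi/8$, where $d(t-s)=|t-s|$, the lemma shows that its inverse is admissible. The same follows on $[0,T]$, because $1-\mathcal K_0V$ is block triangular with respect to a bounded number of such intervals. Applying the inverse to the free solution gives (12), on each vector, in mean square over every cell. One further use of Duhamel's formula makes the bound pointwise.

We can now pass from (2) to (5). By (12), $\|\mathcal T(t,s)\|\lesssim\kappa(t-s)$ and the coefficients (4) are bounded. The nonlinear term in the equation for $\varphi_N$ is

$$\int F\big(\rho,x-\tfrac{\rho}{2N},t\big)\,\overline{\varphi_N\big(x-\tfrac\rho N,t\big)}\,d\rho.$$

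By (3) it is a causal cubic map on $L^\infty_t\Sigma^6$, Lipschitz on bounded sets uniformly in $N$. Insert $\varphi$ in place of $\varphi_N$. Since $\varphi$ is bounded in $\Sigma^8$ and Lipschitz in time in $\Sigma^6$, we have the following errors in $\Sigma^6$.

- Dropping the shifts by $\rho/N$ costs $O(1/N)$.
- In a window with $jt_*\le t$, replacing $e^{-i(t-s)h_{\rm cm}}\varphi(s)^2$ by $(i\mathcal P)^j\varphi(t-jt_*)^2$ costs $O(d(t-s))$, and $\int\kappa(s)d(s)\,ds\lesssim1/N$.
- A window with $jt_*>t$ contributes $O(\langle N^2d(t)\rangle^{-1/2})$, whose time integral is $O(1/N)$.

What remains is the nonlinear term of (5) with coefficients $g_j^N$. An integration by parts in Duhamel's formula replaces them by $g_j$ at a cost $O(\delta_N)$. Gronwall's inequality and a continuity argument then give existence on $[0,T]$ and

$$\|\varphi_N-\varphi\|_{\Sigma^6}\lesssim\delta_N+1/N.\tag{13}$$

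Consequently

$$\|F\|_{L^2_\rho\Sigma^6_R}\lesssim1,\qquad\|\omega^{-1}S\omega^{-1}\|\lesssim1,\qquad\|\Phi\|\lesssim1,\qquad\|w(x-y)\Phi\|_2\lesssim N^{1/2}.\tag{14}$$

The second bound is Schur's test. The last two follow from Duhamel's formula, using $\|S\|_2\lesssim N^{3/2}$ and $\|we^{-ith_{\rm rel}}\chi(\rho)\|\lesssim\kappa(t)/N$ for the fourth.

To compare (2) with the many-body dynamics, we need to know that the ejected atoms are dilute, although there may be of order $N$ of them. For an interval $I\subset[0,T]$ let

$$\Phi_I(t)=\int_Ie^{-i(t-s)(h_x+h_y)}S(s)\,ds,\qquad\gamma_I(x)=\int|\Phi_I(x,y)|^2dy.$$

We claim that, uniformly in $I$ and $t\in[0,T]$,

$$\|\gamma_I\|_4\lesssim\log N.\tag{15}$$

The times with $d(t-s)\le N^{-2}$ contribute $O(N^{-1/2})$ to $\Phi_I$ in $L^2_r\Sigma^2_R$, a norm that controls $\|\gamma_I\|_4^{1/2}$. For the other times, put $\tau=t-s$ and $F_\tau=e^{-i\tau h_{\rm cm}}F(s)$. Insert Mehler's kernel for $h_{\rm rel}$ and expand the square. For fixed $\tau,\tau',\rho,\rho'$ the resulting term is a bounded multiple of

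$$|\sin2\tau\sin2\tau'|^{-3/2}\int e^{i\mu r^2+ik\cdot r}\,G(x-r/2)\,dr,\qquad\mu=\frac{\sin2(\tau-\tau')}{4\sin2\tau\sin2\tau'},$$

where $k$ is a constant vector and $G=\overline{F_\tau(\rho,\cdot)}F_{\tau'}(\rho',\cdot)$.

Up to a Galilean transformation, the integral is $C|\mu|^{-3/2}$ times the free evolution of $G$ over a time of order $1/|\mu|$. Sobolev's inequality and the $L^{4/3}\to L^4$ dispersive estimate therefore bound the $L^4$ norm of the term by

$$C\,d(\tau-\tau')^{-3/2}\min\Big\{1,\Big(\frac{d(\tau-\tau')}{d(\tau)d(\tau')}\Big)^{3/4}\Big\}\|G\|_{\Sigma^2}.$$

The integral of $\|G\|_{\Sigma^2}$ over $\rho,\rho'$ is bounded by (14). The integral over $\tau'$ is $O(1/d(\tau))$. To see this, use the first entry of the minimum where $d(\tau-\tau')\ge d(\tau)^2/2$, and the second entry elsewhere, where $d(\tau')\ge d(\tau)/2$. Integration over $d(\tau)>N^{-2}$ proves (15).

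We also need to know that a source spread over the whole cloud rarely brings two atoms into contact. For a function $k(x)$ with values in a Hilbert space, define

$$|||k|||=\sup_y\|w(x-y)k(x)\|_{L^2(dx)}.$$

A kernel $k(x,z)$ is regarded as a function of $x$ with values in $L^2(dz)$. Thus (15) and Hölder's inequality give $|||\Phi_I|||^2\lesssim N^{-1/4}\log N$. If $k(t)=\int_Ie^{-i(t-s)h}\omega\theta(s)\,ds$, where $I$ is fixed or equal to $[t_0,t]$, we claim that

$$\sup_t|||k|||\lesssim\|\theta\|_{L^\infty_t},\qquad\big\|\,|||k|||\,\big\|_{L^2_t}\lesssim N^{-1/14}\|\theta\|_{L^2_t}.\tag{16}$$

When the values of $k$ are functions of $y$, the same bounds hold with $\|w(x-y)e^{-ith_y}k\|$ in place of $|||k|||$.

One proof covers both seminorms. The first bound follows by integrating $\min\{N,N^{-1/2}d(t-s)^{-3/2}\}$. For the second, split the source at $h=E$. The projection onto $h\le E$ maps $L^2$ to $L^\infty$ with norm $O(E^{3/4})$, so the low part contributes $N^{-1/2}E^{3/4}\|\theta\|_{L^2_t}$. By the dual of the local smoothing estimate, the high part has norm $\lesssim E^{-1/4}\|\theta\|_{L^2_t}$ at every time.

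On free solutions, both seminorms are bounded in $L^2_t$ by the Strichartz estimate, applied in $x$ or in $x-y$. Divide time into intervals of length $E^{-1/4}$. The free evolution of the high part from their left endpoints contributes $E^{1/8}E^{-1/4}\|\theta\|_{L^2_t}$. The source within the intervals contributes $E^{-1/8}\|\theta\|_{L^2_t}$ by Minkowski's inequality. The choice $E=N^{4/7}$ gives (16).

We next construct the Gaussian state belonging to (2). Let $\mathsf u(t,t_0)$ and $\mathsf v(t,t_0)$ solve

$$i\partial_t\mathsf u=h\mathsf u+S\bar{\mathsf v},\qquad i\partial_t\mathsf v=h\mathsf v+S\bar{\mathsf u},$$

with $\mathsf u=1$ and $\mathsf v=0$ at $t=t_0$. They are uniformly bounded operators by (14). With $\mathsf p=\mathsf u-e^{-i(t-t_0)h}$ and $I$ the interval between $t_0$ and $t$,

$$\mathsf p=-i\int_{t_0}^te^{-i(t-s)h}S\bar{\mathsf v}\,ds,\qquad\mathsf v=-i\,{\rm sgn}(t-t_0)\,\Phi_I(t)e^{i(t-t_0)h}-i\int_{t_0}^te^{-i(t-s)h}S\bar{\mathsf p}\,ds.\tag{17}$$

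Equations (14), (15) and Gronwall's inequality give $\|\mathsf p\|_2+\|\omega\mathsf v\|_2\lesssim(\log N)^{1/2}$. Both integrals in (17) therefore have the form treated in (16), with $\|\theta\|\lesssim(\log N)^{1/2}$.

Put $u=1+p=\mathsf u(t,0)e^{ith}$ and $v=\mathsf v(t,0)e^{-ith}$. Then $p$ and $v-\Phi$ have Hilbert-Schmidt norm $O((\log N)^{1/2})$. Define $\gamma(x)=\int(|p|^2+|v|^2)(x,z)\,dz$ and

$$\varepsilon(t)=|||p|||+|||v|||+\|w(x-y)(v-\Phi)\|_2+\Big(\iint w(x-y)^2\gamma(x)\gamma(y)\,dx\,dy\Big)^{1/2}.$$

Then

$$\sup_t\varepsilon\lesssim\log N,\qquad\|\varepsilon\|_{L^2_t}\lesssim N^{-1/15}.\tag{18}$$

For the first three terms this follows from (15) and (16). In the double integral, the part containing only $\Phi$ is at most $CN^{-1}\|\gamma_{[0,t]}\|_2^2\lesssim N^{-1/3}(\log N)^{4/3}$, by interpolation between (15) and $\|\Phi\|_2^2\le N$. The other parts are $\lesssim(|||p|||^2+|||v|||^2+|||\Phi|||^2)\log N$.

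The inverse of a Bogoliubov transformation satisfies $\mathsf u(0,s)=\mathsf u(s,0)^\dagger$ and $\mathsf v(0,s)=-\mathsf v(s,0)^T$. Hence $p(s)^\dagger=e^{-ish}\mathsf p(0,s)$ and $v(s)^T=-e^{-ish}\mathsf v(0,s)$. Applying (15)–(17) with the fixed interval $[0,s]$, we obtain

$$\sup_s\Big\|\,|||e^{-i(t-s)h}p(s)^\dagger|||+|||e^{-i(t-s)h}v(s)^T|||\,\Big\|_{L^2_t}\lesssim N^{-1/15}.\tag{19}$$

As in [6,8], we now factor the Gaussian part out of the state. Let $H_0$ be the one-body part of (1), and let $\mathsf W$ be the Weyl operator that shifts $a$ by $\Psi$. Let $\mathsf Q(t)$ be the propagator from time zero of $H_0+\frac12\iint(S\,a_x^\dagger a_y^\dagger+{\rm h.c.})$, multiplied on the right by $e^{itH_0}$. Then

$$b_x:=\mathsf Q^\dagger a_x\mathsf Q=a_x+r_x,\qquad r_x=\int\big[p(x,z)a_z+v(x,z)a_z^\dagger\big]dz.$$

Write the exact state as $\mathsf W\mathsf Q\,\xi(t)$, so that $\xi(0)$ is the vacuum.

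In the interaction, substitute $a_xa_y=(\Psi\Psi+\Phi)+Y$. The part linear in $Y$ is $\frac12\iint SY^\dagger+{\rm h.c.}$ After the Weyl shift it consists of a constant, a term linear in the fields, and the pairing term that generates $\mathsf Q$. The first equation of (2) cancels all terms linear in the fields outside $Y^\dagger Y$. Up to a phase, therefore,

$$i\partial_t\xi=(H_0+D^\dagger D)\xi,\qquad(D\zeta)(x,y)=2^{-1/2}V_N^{1/2}(x-y)\big[c_xc_y-\Psi(x)\Psi(y)-\Phi(x,y)\big]\zeta,\tag{20}$$

where $c_x=\Psi(x)+b_x$. The first-order cumulant equations thus leave a perfect square. A related completion of the square is used in ground-state energy bounds [18].

Let $\mathcal N$ be the number operator and $P_m$ the projection onto $\mathcal N\le m$. For fixed $N$, all interaction terms are bounded by multiples of $(\mathcal N+1)^2$, and the evolutions preserve the domains of all powers of $\mathcal N$. This justifies (20) and the manipulations below in the interaction picture of $H_0$.

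Decompose $D=B+J$ and $J=J_0+J_1$. Apart from the common factor $2^{-1/2}V_N^{1/2}$, the operators $B$, $J_0$ and $J_1$ are, respectively,

$$a_xa_y,\qquad\Psi(x)b_y+\Psi(y)b_x,\qquad r_xa_y+r_ya_x+r_xr_y+(v-\Phi)(y,x).$$

Note that $H_0+B^\dagger B=H$. Write $J_0=J_++J_-$, where $J_\pm$ changes $\mathcal N$ by $\pm1$. Since $V_N*|\Psi|^2\lesssim\omega^2$ and $\|r_x\zeta\|^2\lesssim\gamma(x)\langle\zeta,(\mathcal N+1)\zeta\rangle$, we have

$$\|J_\pm\zeta\|^2\lesssim\langle\zeta,(\mathcal N+\log N)\zeta\rangle,\qquad\|J_1\zeta\|\lesssim\varepsilon\,\|(\mathcal N+1)\zeta\|.\tag{21}$$

Following the truncation method of [19], we compare the propagator $\mathcal U$ of (20) with the propagator $\mathcal U_m$ of $\mathcal G_m=H_0+P_mD^\dagger DP_m$ on the range of $P_m$.

Let $\zeta$ be a normalized solution of either equation. Put $\|\zeta\|_w^2=\langle\zeta,\sum_{i<j}w_{ij}^2\zeta\rangle$, and let $\mathsf X_n$ be the $L^2_t$ norm of $\|\zeta_n\|_w$, where $\zeta_n$ is the $n$-particle component. Apply (8) to $\zeta_n$, taking $B^\dagger J\zeta$ as the first kind of source and $J^\dagger D\zeta$ as the second. This gives

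$$\mathsf X_n^2\lesssim(n+\log N)^C\Big(1+\sum_{l=0}^4\mathsf X_{n+l}\Big).$$

The number $\mathsf X=\sup_n\mathsf X_n/(n+\log N)^C$ is finite because $\mathsf X_n\lesssim nN$. It obeys $\mathsf X^2\lesssim1+\mathsf X$, so it is bounded.

From now on $M=N^\delta$ with $\delta>0$ fixed, and $\prec$ means $\lesssim$ up to a factor $M^C$. We have shown that

$$\big\|\,\|P_m\zeta\|_w\big\|_{L^2_t}+\|DP_m\zeta\|_{L^2_t}\prec1\qquad(m\le M+4).\tag{22}$$

The central step is to show that few quasiparticles are created. Fix an interval of length at most $\pi/8$ starting at $t_0$, fix an integer $K$, and put

$$f=\Big(\frac{\mathcal N+\sqrt M}{M}\Big)^K,\qquad\tilde f=\Big(\frac{f}{\mathcal N+\sqrt M}\Big)^{1/2},\qquad\alpha(t)=\max_{m\le M}\big\|f^{1/2}\,\mathcal U_m(t,t_0)P_mP_{M^{1/4}}\big\|.$$

We shall prove that

$$\alpha(t)^2\lesssim M^{-K/2}+M^CN^{-1/44}.\tag{23}$$

The implied constant may depend on $K$. The exponent $C$ does not, because $f$ is bounded on the sectors that occur.

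Let $\zeta(t)=\mathcal U_m(t,t_0)\zeta_0$, with $\zeta_0$ a unit vector in the range of $P_mP_{M^{1/4}}$. In $\frac d{dt}\langle\zeta,f\zeta\rangle$, the terms containing $J_1$ have time integral $\prec N^{-1/15}$, by (18), (21) and (22). The term $[J_0^\dagger J_0,f]$ contributes $O(\alpha^2)$, since bounded shifts of $\mathcal N$ change $f$ by $O(\tilde f^2)$. Thus

$$\langle\zeta,f\zeta\rangle(t)\lesssim M^{-K/2}+\int_{t_0}^t\big(\alpha^2+|\langle B\zeta,Z\rangle|\big)ds+M^CN^{-1/15},\qquad Z=P_{m-2}\sum_\pm\big[f(\mathcal N\mp1)-f(\mathcal N+2)\big]J_\pm\zeta.\tag{24}$$

By (21), $\|\tilde f^{-1}Z\|+\|\tilde fJ_0\zeta\|\lesssim\alpha$.

The polynomial bound (22) is too weak to close (24), so we solve the equation of motion for the pair amplitude $\eta(x,y)=a_xa_y\zeta$. The required commutators are $[a_x,c_z^\dagger]=\bar u(z,x)$ and $[a_x,c_z]=v(z,x)$. With $\Xi=\sqrt2D\zeta$, they give the exact equation

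$$i\partial_t\eta=(h_x+h_y+\mathcal G_{m-2})\eta+P_{m-2}(E_1+E_2+E_3+E_4),\tag{25}$$

where

$$\begin{aligned}
E_1&=(u^\dagger\otimes u^\dagger)V_N^{1/2}\Xi,\\
E_2&=\iint\bar u(z,x)V_N^{1/2}(z-z')\,c_{z'}^\dagger a_y\Xi(z,z')\,dz\,dz'+(x\leftrightarrow y),\\
E_3&=\sqrt2\,D^\dagger\big[V_N^{1/2}(z-z')\,v(z,x)\,c_{z'}a_y\zeta\big]+(x\leftrightarrow y),\\
E_4&=\sqrt2\,D^\dagger\big[V_N^{1/2}(z-z')\,v(z,x)v(z',y)\,\zeta\big].
\end{aligned}$$

Here $D^\dagger$ integrates over $z,z'$. The leading part of $E_1$ is $V_N^{1/2}\Xi=V_N\eta+\sqrt2V_N^{1/2}J\zeta$. We rewrite (25) as

$$i\partial_t\eta=(h_x+h_y+V_N+\mathcal G_{m-2})\eta+P_{m-2}\big(\sqrt2\,V_N^{1/2}J_0\zeta+E_\times+E'\big),\tag{26}$$

$$E_\times=\int V_N^{1/2}(x-z)\,a_z^\dagger a_y\Xi(x,z)\,dz+(x\leftrightarrow y).$$

The propagator of (26) is the product of two commuting factors, $\mathcal U_{m-2}$ and $U_2(t,s)=e^{-i(t-s)h_{\rm cm}}U(t,s)$. By (12), $\|V_N^{1/2}U_2V_N^{1/2}\|\lesssim\kappa$.

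We claim that the remainder $E'$ contributes $\prec N^{-1/15}$ to $V_N^{1/2}\eta$ in $L^2_t$. For the source $V_N^{1/2}J_1\zeta$ this follows from Young's inequality. For the other sources, Duhamel's formula and Young's inequality allow us to replace $U_2$ by the free pair propagator. They fall into four groups.

1. Consider the terms of $E_1$ containing $p^\dagger$, and the terms of $E_2$ containing $r_{z'}^\dagger$ or $\bar p(z,x)a_{z'}^\dagger$. Their norms are $\prec\varepsilon\|\Xi\|$, because $\|p^\dagger V_N^{1/2}(\cdot-z')\|\lesssim\varepsilon$ and $V_N*\gamma\lesssim\varepsilon^2$. They are thus $\prec N^{-1/15}$ in $L^1_t$, and the Strichartz estimate applies.

2. The term of $E_2$ containing $\bar\Psi(z')$ has the form $(1+p^\dagger)\omega\theta$, with $\|\theta\|_{L^2_t}\prec1$ by the Cauchy-Schwarz inequality in $z'$. We apply (16) to $\omega\theta$ and (19) to $p^\dagger\omega\theta$.

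3. The dual of (22) reads $\|\int\mathcal U_{m-2}(t,s)P_{m-2}D^\dagger\Theta(s)\,ds\|\prec\|\Theta\|_{L^2_s}$. A source $D^\dagger\Theta$ therefore contributes at most $M^C$ times the $L^2_{t,s}$ norm of $w(x-y)e^{-i(t-s)(h_x+h_y)}\Theta(s)$. For $E_4$ and the term of $E_3$ containing $b_{z'}$ we have $\|\Theta\|\prec\varepsilon$, so the Strichartz estimate suffices.

4. In the term of $E_3$ containing $\Psi(z')$, the function $\Theta$ is a kernel in $x,z,z'$ times $a_y\zeta$. Hence $\|w(x-y)e^{-i(t-s)(h_x+h_y)}\Theta(s)\|\prec|||e^{-i(t-s)h}v(s)^T|||$, and we conclude with the same dual estimate and (19).

Up to this error, $B\zeta=\beta_{\rm in}+\beta_0+\beta_\times$. The three terms come from the initial value, from $J_0$ and from $E_\times$.

The first contains the pairs that return from earlier times. It equals $\mathcal U_{m-2}(t,t_0)\theta_{\rm in}(t)$, where $\theta_{\rm in}=2^{-1/2}V_N^{1/2}U_2(t,t_0)\eta(t_0)$. The vector $\theta_{\rm in}$ lies in the sectors $\mathcal N\le M^{1/4}$, and $\|\theta_{\rm in}\|_{L^2_t}\lesssim M^{1/4}$ by (8) with $n=2$. The definition of $\alpha$ gives $\|\tilde f\beta_{\rm in}\|\le M^{-1/4}\alpha\|\theta_{\rm in}\|$. The contribution to (24) is therefore $\lesssim(\int_{t_0}^t\alpha^4)^{1/2}$.

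For the second, note that $\mathcal G_{m-2}$ differs from the number-conserving operator $H$ by a term of norm $\prec N$. Hence $\|[\tilde f,\mathcal U_{m-2}(t,s)]\|\prec\min\{1,N|t-s|\}$, and

$$\|\tilde f\beta_0(t)\|\lesssim\int_{t_0}^t\kappa(t-s)\alpha(s)\,ds+M^CN^{-1/2}.$$

The contribution to (24) is $\lesssim\int_{t_0}^t\alpha^2+M^CN^{-1/2}$.

The third describes two successive collisions of one atom with different partners. By symmetry in $x,y$,

$$|\langle\beta_\times(t),Z(t)\rangle|\lesssim\int_{t_0}^t\|a_y\Xi(s)\|\,\big\|V_N^{1/2}(x-z)\,a_z\,U_2(s,t)\,\mathcal U_{m-2}(s,t)\,V_N^{1/2}(x-y)Z(t)\big\|\,ds,\tag{27}$$

where the norms include integration over the position variables. Uniformly in $z$,

$$\|V_N^{1/2}(x-z)U_2(s,t)V_N^{1/2}(x-y)\|\lesssim\kappa(t-s).$$

For the free propagator this follows as in [20]: commute the evolution of $y$ to the left and use Mehler's bound in $x$. Duhamel's formula and (12) extend it to $U_2$. For $L\ge1$, the times $t-s>L/N^2$ thus contribute $\prec L^{-1/2}$ to the time integral of (27).

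For $t-s\le L/N^2$, replace $\mathcal U_{m-2}$ by the propagator of $H$. This changes the time integral of (27) by $\prec L^2/N$. In each sector the combined propagator $\mathcal W(s,t)$ is now of the kind covered by (8).

Put $\Theta(t)=N^{-1}V_N^{1/2}Z(t)$, so that $\|\Theta\|\prec1$. Let $X=N(x-z)$, where $z$ is one of the Fock-space coordinates, and let $\Pi$ be the conjugate momentum. Splitting at $|\Pi|=L^2$ gives

$$\|\chi(X)\mathcal W\Theta\|\lesssim L^{-1}\|\langle\Pi\rangle^{1/2}\chi(X)\mathcal W\Theta\|+L^2\|\langle\Pi\rangle^{-1}\chi(X)\mathcal W\Theta\|.$$

The first term is controlled by (8). In the time variable $N^2t$, the Heisenberg equations are $\dot X=4\Pi$ and $\dot\Pi=-N^{-4}X+O(M)$. They imply $\|\langle X\rangle\mathcal W^\dagger\chi(X)\langle\Pi\rangle^{-1}\|\prec L^2$, so the second term is $\prec L^4\|\langle X\rangle^{-1}\Theta\|$. Using $\|\langle X\rangle^{-1}\Theta\|^2\le\|\Theta\|\,\|\langle X\rangle^{-2}\Theta\|$, we find

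$$N^2\int_{0\le t-s\le L/N^2}\|\chi(X)a_z\mathcal W(s,t)\Theta(t)\|^2ds\prec L^{-2}+L^9N^{-1}\|w(x-z)a_z\Theta(t)\|.\tag{28}$$

On the support of $\Theta$, the weights $w(x-z)$ and $w(y-z)$ are comparable. The identity $a_zb_x=a_xa_z+r_xa_z+v(x,z)$, applied separately to the creation and annihilation parts of $b_x$, gives

$$\|w(x-z)a_z\Theta\|\prec\|\zeta\|_w+\varepsilon+\|w(x-z)v\|_2.$$

By (14), (18) and (22), the time integral of this expression is $\prec N^{1/2}$. The Cauchy-Schwarz inequality now bounds the short-time part of the integral of (27) by $M^C(L^{-1/2}+L^5N^{-1/4})$. With $L=N^{1/22}$, the whole contribution of $\beta_\times$ is $\prec N^{-1/44}$.

Taking the supremum over $m$ and $\zeta_0$ in (24), we arrive at

$$\alpha(t)^2\lesssim M^{-K/2}+M^CN^{-1/44}+\Big(\int_{t_0}^t\alpha^4ds\Big)^{1/2}.$$

Squaring and applying Gronwall's inequality proves (23).

It remains to remove the truncation. Take $m=M$ and let $\xi'=\mathcal U(t,t_0)\zeta_0$. The operator $D^\dagger B$ cannot raise $\mathcal N$, and $D^\dagger J$ raises it by at most four. Therefore

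$$\Big|\frac d{dt}\langle\xi',\zeta\rangle\Big|\le\|D(P_{M+4}-P_M)\xi'\|\,\|J(1-P_{M-4})\zeta\|.$$

Since $f\gtrsim1$ on the top four sectors, (21) and (22) give $\|\xi'-\zeta\|^2\prec\sup\alpha$. Choose $\delta$ below a small absolute constant, and then $K$ large. By (23),

$$\|(1-P_M)\,\mathcal U(t,t_0)P_{M^{1/4}}\|\lesssim N^{-1/200}.\tag{29}$$

Cover $[0,T]$ by finitely many intervals of length at most $\pi/8$. Apply (29) successively, multiplying $\delta$ by four at each step and starting from a value small enough that the last one is still allowed. This yields $\|(1-P_{\sqrt N})\xi(t)\|\lesssim N^{-1/200}$ on $[0,T]$.

In terms of the original fields, the quasiparticle number is a quadratic polynomial. Its one-body part is bounded, its pair and linear kernels have $L^2$ norm $O(\sqrt N)$, and its constant term is $O(N)$. The atom number keeps its Poisson distribution, so $\|\mathcal N\xi\|\lesssim N$. Consequently $\langle\xi,\mathcal N\xi\rangle\lesssim N^{1-1/200}$.

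Now $\Psi_{\rm ex}-\Psi=\langle\xi,b\,\xi\rangle$ has norm $\lesssim\langle\xi,\mathcal N\xi\rangle^{1/2}$. Next split $b$ into its creation and annihilation parts in $\langle\xi,b_y^\dagger b_x\xi\rangle$. The two creation parts give $vv^\dagger$, up to $O(\langle\xi,\mathcal N\xi\rangle)$ in trace norm. The other terms are $O(N^{1/2}\langle\xi,\mathcal N\xi\rangle^{1/2})$ by the Cauchy-Schwarz inequality. Finally, ${\rm Tr}|vv^\dagger-\Phi\Phi^\dagger|\lesssim(N\log N)^{1/2}$. Together with (13) and (14), these estimates give (7) and complete the proof of the theorem.

To see the delay terms at work, consider the periodic drive

$$V(\rho,t)=\lambda\,(1+\cos\nu_NN^2t)\,V_0(\rho),$$

with a fixed nonzero $V_0$ satisfying our assumptions and a fixed $\varphi_0\in\Sigma^8$. Choose $\nu_N\to\nu=2k_0^2>0$ so that the phase gained in half a trap period, $\nu_NN^2t_*$, equals a fixed angle $\phi$ modulo $2\pi$. The strength $\lambda$ is small but independent of $N$. By (12) and Duhamel's formula, replacing $U$ in (4) by the free propagator costs $O(\lambda^3)$, uniformly in $N$.

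In the $j$th window write $t-s=jt_*+\tau/N^2$. Then

$$\langle V_0,e^{-i(t-s)h_{\rm rel}}V_0\rangle\longrightarrow i^{\,j}\int_0^\infty e^{-i\tau E}\sigma(E)\,dE,\qquad\sigma(2k^2)=\frac{k\,|\hat V_0(k)|^2}{8\pi^2},$$

where $\hat V_0(k)=\int e^{-ik\cdot\rho}V_0\,d\rho$. The convergence is dominated by $C\langle\tau\rangle^{-3/2}$. As a function of $t$, the product of the two modulation factors converges weakly to $1+\frac12\cos(j\phi+\nu\tau)$. In the limit, $\tau$ ranges over the positive half-line for $j=0$ and over the whole line for $j\ge1$. Since $\sigma(0)=0$, every weak-$*$ limit of (4) satisfies $g_0=O(\lambda)$ and

$${\rm Im}\,g_0=-\frac\pi4\lambda^2\sigma(\nu)+O(\lambda^3),\qquad g_j=-\frac{i\pi}2\lambda^2\sigma(\nu)(-1)^je^{ij\phi}+O(\lambda^3)\quad(j\ge1,\ t>jt_*).$$

Fix a number $n$ of half periods. For small $\lambda$, Eq. (5) has a regular solution on $[0,nt_*]$, and $\varphi=e^{-ith}\varphi_0+O(\lambda)$. It follows that $\varphi((-1)^jx,t-jt_*)^2=(-1)^j\varphi(x,t)^2+O(\lambda)$, so

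$$\frac d{dt}\|\varphi\|^2=-\frac\pi2\lambda^2\sigma(\nu)\,\|e^{-ith}\varphi_0\|_4^4\,\Big(1+2\sum_{1\le j\le t/t_*}\cos j\phi\Big)+O(\lambda^3).$$

The $L^4$ norm has period $t_*$. Integrating, and applying the theorem along convergent subsequences, we obtain for the exact many-body condensate fraction

$$\limsup_{N\to\infty}\Big|1-n_c(nt_*)-\lambda^2\ell\,\frac{\sin^2(n\phi/2)}{\sin^2(\phi/2)}\Big|\le C_n\lambda^3,\qquad\ell=\frac{k_0|\hat V_0(k_0)|^2}{16\pi}\int_0^{t_*}\|e^{-ith}\varphi_0\|_4^4\,dt.\tag{30}$$

The constant $\ell$ is strictly positive for $0<k_0<\pi$, because $V_0\ge0$ is radial and supported in the unit ball.

The Markov approximation keeps only $g_0$ and predicts the loss $n\lambda^2\ell$. For $\phi=0$ the true loss is $n^2\lambda^2\ell$ to leading order. For $\phi=\pi$, a fraction $\lambda^2\ell$ of the atoms leaves the condensate during the first half period and rejoins it during the second, up to $O(\lambda^3)$. In both cases the Markov approximation miscounts a number of atoms proportional to $N$.

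Several questions remain open. Repulsion enters through (8), so the formation of molecules in the Feshbach resonance crossings of [3] is not covered. Exact refocusing uses the isotropy of the trap, and we have not determined how much anisotropy the effect tolerates. We have also not settled whether solutions of (5) stay regular for all time at strong coupling, and we have not tried to optimise the exponent in (7).

In summary, the first-order cumulant equations describe a trapped gas with arbitrarily driven repulsive interactions up to a relative error that vanishes as a power of $N$, for as long as the limiting mean field stays regular. That mean field obeys the delay equation (5), whose coefficients are fixed by the two-body problem. The delay terms change the condensate fraction at leading order and can reverse a macroscopic loss of atoms.
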